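\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\newcommand\ri{\mathrm i}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp Gershgorin-type inclusion sets with linearly many discs,\\ and inclusion sets in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gershgorin's theorem encloses the spectrum of an $M\times M$ matrix in $M$ discs, with no control on how much too large the enclosure is. We prove that $O(M)$ discs always suffice for a sharp enclosure. For every matrix and all $\eps>0$ and $0<\eta\le1$, some union of $O(M/\eta^2)$ discs contains the $\eps$-pseudospectrum and lies inside the $(1+\eta)\eps$-pseudospectrum. For arbitrary band matrices and arbitrary Toeplitz matrices we give a deterministic algorithm that computes an equally sharp enclosure, and the number of eigenvalues in each of its components. For fixed $\eta$ and band-width it takes $M(\log(M/\eps))^{O(1)}$ bit operations. The local methods of Chandler-Wilde and Lindner need submatrices of order about $1/\eps$ for the same guarantee. Both of our results rest on viewing the graph of $z-A$ as a rational curve of degree $M$ in a Grassmannian.
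\end{abstract}

\section{Introduction, main results, and related work}

Let $A\in\C^{M\times M}$ with $M\ge2$, and let $s(z)$ be the smallest singular value of $z-A$. For $\eps\geq 0$ the closed $\eps$-pseudospectrum of $A$ is
\begin{equation}\label{eq:ps}
\Spec_\eps A:=\{z\in\C:s(z)\le\eps\}=\bigcup_{\|E\|\le\eps}\Spec(A+E),
\end{equation}
where $\|\cdot\|$ is the $2$-norm. We look for simple sets $\Gamma$ such that
\begin{equation}\label{eq:sharp}
\Spec_\eps A\ \subset\ \Gamma\ \subset\ \Spec_{(1+\eta)\eps}A .
\end{equation}
Such a set contains the spectrum, and each of its points is an eigenvalue of a matrix within $(1+\eta)\eps$ of $A$.

Chandler-Wilde and Lindner \cite{CL}, building on \cite{CCL}, extend Gershgorin's theorem to sequences of inclusion sets formed from submatrices. For block-tridiagonal $A$, their $\tau_1$ method uses submatrices with $n$ block columns and gives
\[
\Spec_\eps A\subset\Gamma^n_\eps(A)\subset\Spec_{\eps+\eps_n'}A,
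\]
with a penalty $\eps_n'$ of order $\|A\|/n$. This guarantees \eqref{eq:sharp} once $n$ is of order $\|A\|/(\eta\eps)$, so it gives no saving when $\eps$ is below $\|A\|/M$. The sets $\Gamma^n_\eps(A)$ are themselves unions of pseudospectra, which remain to be located. Efficient computation, and sharpness for large matrices, head the list of further problems in \cite{CL}.

Two questions lie behind these problems. How complicated must a sharp inclusion set be, and what does it cost to find one? Theorem~\ref{thm:discs} answers the first, as regards the dependence on $M$ and $\eps$, for all matrices. Theorem~\ref{thm:alg} answers the second, up to logarithmic factors, for a class that includes band matrices of fixed band-width and, after a change of basis, Toeplitz matrices.

The key estimate is in \S\ref{sec:tools}. In \S\ref{sec:tables} we turn it into an algorithm for a regularised determinant. The two theorems are proved in \S\ref{sec:proofs}, and \S\ref{sec:ex} treats band and Toeplitz matrices.

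\subsection{Sharp inclusion by discs}

\begin{theorem}[\bf Linearly many discs suffice]\label{thm:discs}
There is an absolute constant $C$ such that, for every $A\in\C^{M\times M}$, every $\eps>0$ and every $\eta\in(0,1]$, some union $\Gamma$ of at most $CM/\eta^2$ closed discs satisfies \eqref{eq:sharp}.
\end{theorem}

The bound does not involve $\eps$, $\|A\|$, or any measure of non-normality. Its order in $M$ is optimal, since a diagonal matrix whose entries are more than $4\eps$ apart needs $M$ discs.

\begin{remark}[\bf Earlier inclusions by discs]
The theorems of Gershgorin and of Bauer and Fike have pseudospectral versions with $M$ discs \cite{ET,TE,Varga}, but these give only the left inclusion in \eqref{eq:sharp}. Since $s$ is $1$-Lipschitz, \eqref{eq:sharp} can be achieved with discs of radius $\eta\eps$. This gives a bound of order $(1+\|A\|/\eps)^2\eta^{-2}$ on their number. We know of no earlier two-sided inclusion with a number of discs linear in $M$.
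\end{remark}

\subsection{Computation in nearly linear time}

Form a binary tree of index intervals with root $\{1,\ldots,M\}$, dividing each interval $J$ with $|J|>1$ into halves $J'$, $J''$ whose lengths differ by at most one. We call $A$ \emph{$r$-split} if it is given as the root of a recursion
\begin{equation}\label{eq:split}
A_{\{i\}}=\alpha_i,\qquad A_J=(A_{J'}\oplus A_{J''})+X_JY_J^*,\qquad X_J,Y_J\in\C^{|J|\times r},
\end{equation}
in which the $\alpha_i$ and the entries of $X_J$ and $Y_J$ have modulus at most $M$. This is a form of the usual hierarchical low-rank structure.

We count bit operations on a random access machine, and assume that each input number can be read to $b$ bits at cost $b^{O(1)}$. Let $\omega\ge2$ be any number such that $p\times p$ matrices of $b$-bit integers can be multiplied at cost $p^\omega(b+\log p)^{O(1)}$. Both $\omega=3$ and $\omega=2.38$ are admissible.

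\begin{theorem}[\bf Sharp inclusion sets in nearly linear time]\label{thm:alg}
There is a deterministic algorithm which, given an $r$-split matrix $A$ with $\|A\|\le1$, and $\eps,\eta\in(0,1]$, computes
\begin{itemize}
\item[(a)] a union $\Gamma$ of $O\big(M\eta^{-2}\log\frac{M}{\eta\eps}\big)$ closed squares that satisfies \eqref{eq:sharp};
\item[(b)] the exact number of eigenvalues of $A$, with algebraic multiplicity, in each connected component of $\Gamma$.
\end{itemize}
It uses $Mr^\omega\big(\eta^{-1}\log(rM/\eps)\big)^{O(1)}$ bit operations.
\end{theorem}

Part (b) is the counterpart of the eigenvalue count in Gershgorin's theorem.

\begin{corollary}[\bf Band and Toeplitz matrices]\label{cor:ex}
Let $\|A\|\le1$ and $\eps,\eta\in(0,1]$. The output (a) and (b) can be computed deterministically at cost
\[
Mw^\omega\big(\eta^{-1}\log(M/\eps)\big)^{O(1)}
\]
if $A$ has band-width $w\ge1$, and at cost $M\big(\eta^{-1}\log(M/\eps)\big)^{O(1)}$ if $A$ is any Toeplitz matrix.
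\end{corollary}

Up to the logarithmic factors, the cost of locating the whole pseudospectrum is thus, for fixed $w$ and $\eta$, that of reading the matrix. These are complexity statements. The constants and the power of the logarithm in our proofs are large, and we do not claim that the algorithm is practical as it stands.

\begin{remark}[\bf Earlier algorithms]
The localisation of \cite{CL,CCL} has counterparts on groups and metric spaces \cite{CLS,HMT,Wittig}, again with penalties of order $1/n$. Standard methods for pseudospectra evaluate $s(z)$ point by point \cite{TE}, with savings from exclusion discs \cite{KG} or recycled factorisations \cite{LS}. For a band matrix each point costs at least $M$ operations, so even $M$ well-chosen points cost $M^2$. Divide and conquer \cite{Cuppen,GE} finds the eigenvalues of a \emph{symmetric} tridiagonal matrix in a nearly linear number of arithmetic operations; see \cite{Sobczyk}. For non-normal matrices, provable eigenvalue algorithms first perturb $A$ to make it well conditioned \cite{BGKS,Colbrook}. The eigenvalues of the perturbed matrix are $M$ points of a pseudospectrum, and do not enclose it.
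\end{remark}

\begin{remark}[\bf Origins of the ideas]
The measure $\mu$ of \S\ref{sec:tools} is the regularised Brown measure \cite{Brown,HS}. Treating a linear system as a curve in a Grassmannian goes back to Martin and Hermann \cite{MH}. Lemma~\ref{lem:reg} is a small-energy estimate in the spirit of \cite{SU}, and we prove it by the argument of Nevanlinna's first main theorem. The counting of scales in \S\ref{sec:discs} is familiar from net trees \cite{HM}. Our recursion uses low-rank updates as in \cite{Cuppen}, and it stores local Taylor polynomials, as Moroz \cite{Moroz} does for the evaluation of a polynomial.
\end{remark}

\section{Notation and tools}\label{sec:tools}

We write $D(c,\rho)$ for an open disc and $I$ for an identity matrix, which is omitted after a scalar. Constants in $O(\cdot)$ are absolute.

\paragraph{A regularised eigenvalue distribution.}
Fix $t>0$, put $\Delta=z-A$, and let
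\[
F(z):=\begin{pmatrix}z-A\\ tI\end{pmatrix},\qquad g(z):=\log\det F(z)^*F(z)=\log\det(\Delta^*\Delta+t^2).
\]
With $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$, differentiation gives
\begin{equation}\label{eq:dg}
\partial g=\tr\big[(\Delta^*\Delta+t^2)^{-1}\Delta^*\big],\qquad
\bar\partial\partial g=t^2\tr\big[(\Delta^*\Delta+t^2)^{-1}(\Delta\Delta^*+t^2)^{-1}\big].
\end{equation}
Let $\mu$ be the measure with density $\pi^{-1}\bar\partial\partial g$. This density is positive and at most $M/(\pi t^2)$. By Green's formula, if $B$ is a disc or a finite union of squares,
\begin{equation}\label{eq:green}
\mu(B)=\frac1{2\pi\ri}\oint_{\partial B}\partial g\,dz .
\end{equation}
As $\partial g=M/z+O_{A,t}(|z|^{-2})$ at infinity, it follows that
\[
\mu(\C)=M .
\]
So the total mass is the same for every $A$ and $t$. It is the degree of the curve $z\mapsto\operatorname{ran}F(z)$.

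\paragraph{Pseudospectra in terms of the curve.}
Write vectors in $\C^{2M}$ as $y=(y_1,y_2)$ with $y_1,y_2\in\C^M$, and set
\[
\kappa(z):=\frac{t}{\sqrt{s(z)^2+t^2}}=\max\{\|y_2\|:y\in\operatorname{ran}F(z),\ \|y\|=1\}.
\]
The derivative of $(1+x^2)^{-1/2}$ is less than $-1/6$ on $[1,2]$. Hence, when $t=\eps$ and $0<\eta\le1$,
\begin{equation}\label{eq:levels}
\Spec_\eps A=\{\kappa\ge2^{-1/2}\},\qquad \{\kappa\ge2^{-1/2}-\eta/6\}\subset\Spec_{(1+\eta)\eps}A .
\end{equation}

The next lemma shows that the curve hardly moves on a disc of small mass, however large that disc is compared with $t$.

\begin{lemma}[\bf Regularity on discs of small mass]\label{lem:reg}
Suppose that $\mu(D(c,5\rho))\le a\le1/100$. Then, for all $z,w\in\overline{D(c,\rho)}$,
\begin{align}
|\kappa(z)-\kappa(w)|&\le10\sqrt a,\label{eq:osc}\\
\big\|\big((w-A)^*(z-A)+t^2\big)^{-1}\big\|&\le2t^{-2}.\label{eq:polar}
\end{align}
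\end{lemma}

\begin{proof}
Let $T(b,R):=\int\log^+(R/|x-b|)\,d\mu(x)$. By Jensen's formula, the mean of $g$ over the circle $|z-b|=R$ is $g(b)+2T(b,R)$.

Consider the average of $\log^+(4\rho/|x-b|)$ over $b\in D(c,\rho)$. It vanishes for $x\notin D(c,5\rho)$. It is largest for $x=c$, where it equals $\log4+\frac12<2$. By Fubini's theorem we can therefore fix $b\in D(c,\rho)$ with $T(b,4\rho)\le2a$.

Choose a unitary $U$ such that $UF(b)$ has zero lower half, and let $F_1(z)$ and $F_2(z)$ be the upper and lower halves of $UF(z)$. The polynomial $\det F_1$ does not vanish at $b$. Away from its zeros $z_j$, put $G:=F_2F_1^{-1}$. Then
\[
g=\log|\det F_1|^2+\varphi,\qquad \varphi:=\log\det(I+G^*G)\ge0,\qquad\varphi(b)=0 .
\]
Jensen's formula for $\det F_1$ now gives
\begin{equation}\label{eq:fmt}
2T(b,R)=2\sum_j\log^+\frac{R}{|z_j-b|}+\frac1{2\pi}\int_0^{2\pi}\varphi(b+Re^{\ri\vartheta})\,d\vartheta .
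\end{equation}
Take $R=4\rho$. Since $2a<\log(4/3)$, no $z_j$ lies in $\overline{D(b,3\rho)}$. On that disc $\varphi$ differs from $g$ by a harmonic function, so it is subharmonic. By \eqref{eq:fmt} with $R=3\rho$, its mean over the boundary is at most $4a$. The Poisson kernel is at most $5$ on $\overline{D(b,2\rho)}$, so $\varphi\le20a$ there. This disc contains $\overline{D(c,\rho)}$, on which therefore
\[
\|G\|^2\le e^{20a}-1\le25a\le\tfrac14 .
\]

The subspaces $U\operatorname{ran}F(z)$ and $U\operatorname{ran}F(b)$ consist of the vectors $(x,G(z)x)$ and $(x,0)$, respectively. After normalisation these two vectors are at distance at most $\arctan\|G(z)\|\le5\sqrt a$. Hence $|\kappa(z)-\kappa(b)|\le5\sqrt a$, and \eqref{eq:osc} follows.

Finally, $t^2\|x\|^2\le\|Fx\|^2\le\frac54\|F_1x\|^2$ on $\overline{D(c,\rho)}$, and
\[
(w-A)^*(z-A)+t^2=F(w)^*F(z)=F_1(w)^*\big(I+G(w)^*G(z)\big)F_1(z).
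\]
So the inverse has norm at most $\frac54\cdot\frac43\,t^{-2}\le 2t^{-2}$.
\end{proof}

\section{The regularised determinant of a split matrix}\label{sec:tables}

Let $A$ be $r$-split and let $0<t\le1$. For each node $J$ of the tree and $(z,\zeta,v)\in\C^3$, put
\[
H_J:=\begin{pmatrix}z-A_J&-t(1+v)\\ t&\zeta-A_J^*\end{pmatrix},\qquad
\psi_J:=\nabla\log\det H_J,\qquad\nabla:=(\partial_z,\partial_v).
\]
Write $\psi=(\psi^{(1)},\psi^{(2)})$ for the function at the root. Since
\[
\det H_J=\det\big((\zeta-A_J^*)(z-A_J)+t^2(1+v)\big),
\]
we have
\begin{equation}\label{eq:psi}
\psi^{(1)}(z,\bar z,0)=\partial g(z),\qquad
\psi^{(2)}(z,\bar z,v)=\sum_{k\ge1}(-v)^{k-1}\tr P(z)^k\quad(|v|<1),
\end{equation}
where $P:=t^2(\Delta^*\Delta+t^2)^{-1}$ is positive and $\|P\|=\kappa^2$.

A \emph{dyadic square} is a closed square obtained from $\Omega:=[-8,8]^2\subset\C$ by repeated quartering. If $Q$ has centre $c$ and side $\ell$, define the polydisc
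\[
\Pi_\theta(Q):=\{|z-c|\le\theta\ell,\ |\zeta-\bar c|\le\theta\ell,\ |v|\le\theta/16\}.
\]
For $\theta\ge1$ it contains $(z,\bar z,0)$ for each $z\in Q$, and it contains $\Pi_\theta(Q')$ for each dyadic $Q'\subset Q$.

\begin{proposition}[\bf Piecewise polynomial approximation of $\psi$]\label{prop:tables}
Let $\lambda$ be an integer with $M,r,1/t\le2^\lambda$. In $Mr^\omega\lambda^{O(1)}$ bit operations one can compute a partition of $\Omega$ into $O(M\lambda^2)$ dyadic squares and, for each square $Q$, a polynomial within $2^{-\lambda}$ of $\psi$ on $\Pi_1(Q)$, where $\psi$ is holomorphic. The degrees of these polynomials and the lengths of their coefficients are $\lambda^{O(1)}$.
\end{proposition}

\begin{proof}
We may assume that $\lambda$ is a large power of $2$. The tree has depth at most $\lambda$. Put
\[
\beta:=2^\lambda,\qquad\theta_j:=1+\frac j{2\lambda},\qquad e_j:=\beta^{-C(j+1)},\qquad q:=8C\lambda^3,
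\]
where the integer $C$ is an absolute constant to be chosen last. We take $\lambda$ so large that $q<\beta$. The exponents in our bounds $\beta^{O(1)}$ will then be independent of $C$. For $0\le j\le\lambda$ we have
\begin{equation}\label{eq:q}
\theta_{j+1}\le2,\qquad(\theta_j/\theta_{j+1})^q\le e_{j+1},\qquad2^{-q}\le e_{j+1}.
\end{equation}

Let $T_qf$ be the Taylor polynomial of $f$ of total degree $q$ at the centre of the polydisc. Suppose that $f$ is holomorphic with $\|f\|\le b$ on $\Pi_\theta(Q)$. Cauchy's estimate along complex lines through the centre gives
\begin{equation}\label{eq:taylor}
\|T_qf\|\le(q+1)b\ \text{ on }\Pi_\theta(Q),\qquad
\|f-T_qf\|\le\frac{b\,(\theta'/\theta)^{q+1}}{1-\theta'/\theta}\ \text{ on }\Pi_{\theta'}(Q),\quad\theta'<\theta .
\end{equation}

\emph{Step 1: the exact recursion.}
If $J$ is not a leaf then, after reordering indices,
\[
H_J=(H_{J'}\oplus H_{J''})-U_JV_J^*,\qquad U_J:=X_J\oplus Y_J,\quad V_J:=Y_J\oplus X_J .
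\]
For any node $J$, let $\mathbf U_J$ consist of the matrices $U_L$, for all proper ancestors $L$ of $J$, restricted to the rows belonging to $J$ and placed side by side, nearest ancestor first. Define $\mathbf V_J$ in the same way, and put
\[
W_J:=\mathbf V_J^*H_J^{-1}\mathbf U_J .
\]
This matrix has order $O(r\lambda)$. Define a $2\times2$ block matrix $S=(S_{ik})$ by
\[
S:=W_{J'}+W_{J''}=(V_J\ \ \mathbf V_J)^*(H_{J'}\oplus H_{J''})^{-1}(U_J\ \ \mathbf U_J)
\]
if $J$ is not a leaf, and by
\[
S:=\begin{pmatrix}I-H_J&\mathbf U_J\\ \mathbf V_J^*&0\end{pmatrix}
\]
if $J$ is a leaf. Consider a point at which $H_{J'}$ and $H_{J''}$ are invertible (any point, for a leaf). There $H_J$ is invertible exactly when $I-S_{11}$ is. In that case, with $N:=(I-S_{11})^{-1}$, the Woodbury and determinant identities give
\begin{equation}\label{eq:rec}
W_J=S_{22}+S_{21}NS_{12},\qquad\psi_J=\psi_{J'}+\psi_{J''}-\tr(N\nabla S_{11}).
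\end{equation}
For a leaf the terms $\psi_{J'}$, $\psi_{J''}$ are absent. Moreover,
\begin{equation}\label{eq:N}
N=I+V_J^*H_J^{-1}U_J,\qquad\text{or }N=H_J^{-1}\text{ for a leaf}.
\end{equation}

\emph{Step 2: the algorithm.}
A \emph{table} for a node $J$ of depth $j$ is a partition of $\Omega$ into dyadic squares of side at least $\beta^{-2}$. Each square $Q$ carries polynomials $\widehat W_J$ and $\widehat\psi_J$ of degree at most $q$ such that, on $\Pi_{\theta_j}(Q)$,
\begin{equation}\label{eq:inv}
H_J\text{ is invertible},\qquad\|W_J\|\le2\beta^{c_1},\qquad\|W_J-\widehat W_J\|\le e_j,\qquad\|\psi_J-\widehat\psi_J\|\le e_j .
\end{equation}
Here $c_1$, and $c_2$ below, are absolute constants fixed in Step 3. Polynomials are stored with dyadic coefficients in the variables $(z-c)/\ell$, $(\zeta-\bar c)/\ell$ and $16v$. A table for the root proves the proposition.

We build the tables from the leaves upwards. At $J$, start from the common refinement of the partitions for $J'$ and $J''$, or from $\{\Omega\}$ if $J$ is a leaf. Apply the following test to each square $Q$. If $Q$ is rejected, quarter it and test the four pieces.

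Write $\Pi:=\Pi_{\theta_{j+1}}(Q)$ and $e:=e_{j+1}$. Re-expanding the children's polynomials about the centre of $Q$ gives a polynomial $\widehat S$ with $\|S-\widehat S\|\le2e$ on $\Pi$. For a leaf we get $\widehat S$ by rounding the input. Compute a polynomial $\widehat N$ of degree at most $q$ that is within $e$ of $T_q\big((I-\widehat S_{11})^{-1}\big)$ on $\Pi$; Step 5 explains how. Put
\[
\widetilde W:=\widehat S_{22}+\widehat S_{21}\widehat N\widehat S_{12}.
\]
For a matrix polynomial $f$, scale the variables so that $\Pi$ is the unit polydisc, and let $[f]$ be the sum of $|\mathrm{Re}|+|\mathrm{Im}|$ over all entries of all coefficients. For the degrees and matrix orders that occur,
\[
\sup_\Pi\|f\|\le[f]\le\beta^6\sup_\Pi\|f\| .
\]
\emph{Accept} $Q$ if
\begin{equation}\label{eq:test}
[\widehat N]\le\beta^{c_1},\qquad[\widetilde W]\le\beta^{c_1},\qquad[I-(I-\widehat S_{11})\widehat N]\le\beta^{c_2}e .
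\end{equation}
In that case store, with rounding error at most $e$ on $\Pi$,
\[
\widehat W_J:=T_q\widetilde W,\qquad\widehat\psi_J:=\widehat\psi_{J'}+\widehat\psi_{J''}-T_q\tr(\widehat N\nabla\widehat S_{11}).
\]

\emph{Step 3: squares of small mass are accepted.}
Let $\mu_J$ be the measure of \S\ref{sec:tools} for $A_J$. Suppose that $\mu_J(D(c,20\ell))\le1/100$. Apply \eqref{eq:polar} with $\rho=4\ell$ and $w=\bar\zeta$. Since $|v|\le1/4$ on $\Pi_4(Q)$, the matrix
\[
E:=(\zeta-A_J^*)(z-A_J)+t^2(1+v)
\]
satisfies $\|E^{-1}\|\le4t^{-2}$ there. The system $H_J(x,y)=(f_1,f_2)$ is solved by
\[
x=E^{-1}\big((\zeta-A_J^*)f_1+t(1+v)f_2\big),\qquad y=\frac{(z-A_J)x-f_1}{t(1+v)} .
\]
So $\|H_J^{-1}\|\le\beta^{O(1)}$ on $\Pi_4(Q)$. Hence $W_J$, and $N$ as given by \eqref{eq:N}, are holomorphic on $\Pi_4(Q)$ with norms at most $\beta^{c_0}$, for an absolute constant $c_0$. Put $c_1:=c_0+7$. By \eqref{eq:inv} for the children, or directly for a leaf, $\|S\|\le\beta^{O(1)}$ on $\Pi$.

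On $\Pi$ we have $N=(I-S_{11})^{-1}$. So, if $C$ is large, $(I-\widehat S_{11})^{-1}$ exists there and is within $\beta^{O(1)}e$ of $N$. Apply the first bound in \eqref{eq:taylor} to this difference, and the second to $N$ with $\theta=4$. With \eqref{eq:q} this gives $\|\widehat N-N\|\le\beta^{O(1)}e$ on $\Pi$. It follows that $\widetilde W-W_J$ and $I-(I-\widehat S_{11})\widehat N$ are also bounded by $\beta^{O(1)}e$ on $\Pi$. Thus \eqref{eq:test} holds for a suitable absolute $c_2$, provided $C$ is large.

A rejected square therefore satisfies
\begin{equation}\label{eq:heavy}
\mu_J(D(c,20\ell))>1/100 .
\end{equation}
The density of $\mu_J$ is at most $M/(\pi t^2)$, so \eqref{eq:heavy} forces $\ell>t/(200\sqrt M)$. The subdivision terminates, and all sides are at least $\beta^{-2}$.

\emph{Step 4: accepted squares satisfy \eqref{eq:inv}.}
If \eqref{eq:test} holds then, on $\Pi$,
\[
\|I-(I-S_{11})\widehat N\|\le\beta^{O(1)}e\le\tfrac12 .
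\]
So $I-S_{11}$ and $H_J$ are invertible there, and $\|N-\widehat N\|\le\beta^{O(1)}e$. By \eqref{eq:rec}, $\|W_J-\widetilde W\|\le\beta^{O(1)}e$, and in particular $\|W_J\|\le2\beta^{c_1}$.

The radii of $\Pi$ exceed those of $\Pi_{\theta_j}(Q)$ by at least $\beta^{-3}$. Cauchy's estimate thus gives $\|\nabla(S-\widehat S)\|\le\beta^{O(1)}e$ on the smaller polydisc. The polynomials $\widetilde W$ and $\tr(\widehat N\nabla\widehat S_{11})$ are bounded by $\beta^{O(1)}$ on $\Pi$. By \eqref{eq:q} and \eqref{eq:taylor}, truncation to degree $q$ changes them by at most $\beta^{O(1)}e$ on $\Pi_{\theta_j}(Q)$. So both errors in \eqref{eq:inv} are at most $\beta^{O(1)}e_{j+1}$. We now fix $C$ so large that this is at most $e_j=\beta^Ce_{j+1}$ and that the earlier requirements are met.

\emph{Step 5: the cost.}
The measure $\mu_J$ has mass $|J|$, and the discs in \eqref{eq:heavy} have bounded overlap for each fixed $\ell$. So $O(|J|)$ squares of each size are rejected, and there are $O(\lambda)$ sizes. The number $n_J$ of squares in the table therefore satisfies
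\[
n_J\le n_{J'}+n_{J''}+O(|J|\lambda),\qquad\text{whence}\qquad n_J=O(|J|\lambda^2).
\]
There are $O(n_J)$ tests at $J$, and $O(M\lambda^3)$ tests altogether.

It remains to show that a test costs $r^\omega\lambda^{O(1)}$. Write $I-\widehat S_{11}=B_0+B_1$, where $B_0$ is the constant term. At the centre $(c,\bar c,0)$, the matrix $H_J^*H_J$ is block diagonal and at least $t^2$. So \eqref{eq:N} shows that $\|B_0^{-1}\|\le\beta^{O(1)}$, whether or not $Q$ is accepted. We have
\[
T_q\big((B_0+B_1)^{-1}\big)=T_q\sum_{i=0}^q(-B_0^{-1}B_1)^iB_0^{-1}.
\]
To obtain $\widehat N$ it suffices to replace $B_0^{-1}$ here by an approximation $Z$ correct to $\lambda^{O(1)}$ bits.

We find $Z$ by Newton's iteration $Z\leftarrow Z(2I-B_0Z)$, started from $B_0^*/b^2$, where $b\le\beta^{O(1)}$ is a power of $2$ with $b\geq\|B_0\|$. The residual $I-B_0Z$ starts with norm at most $1-\beta^{-O(1)}$ and is squared at each step. So $O(\lambda)$ steps suffice, each rounded to $\lambda^{O(1)}$ bits. All other operations in the test, and the re-expansions, are done exactly on dyadic numbers of length $\lambda^{O(1)}$. They amount to $\lambda^{O(1)}$ sums and products of matrices of order $O(r\lambda)$.
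\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The covering by discs}\label{sec:discs}

\begin{proof}[\bf Proof of Theorem~\ref{thm:discs}]
Take $t=\eps$ and $a:=10^{-8}\eta^2$. Put $K:=\Spec_\eps A$ and $K':=\Spec_{(1+\eta)\eps}A$.

\emph{Step 1: a finite set that controls $\kappa$.}
Choose disjoint open discs of mass $a$ one after another, each time taking one of least radius among those still available, until none is available. The minimum exists by compactness, and at most $M/a$ discs are chosen. Let $S$ consist of their centres and the eigenvalues of $A$. Put
\[
n:=|S|\le2M/a,\qquad d(z):=\dist(z,S).
\]
Any disc $D(z,\rho)$ of mass $a$ meets a chosen disc. The first one that it meets has radius at most $\rho$, so $d(z)<2\rho$. Hence $\mu(D(z,d(z)/2))\le a$ for every $z\notin S$, and Lemma~\ref{lem:reg} gives
\begin{equation}\label{eq:whitney}
|\kappa(z)-\kappa(w)|\le10\sqrt a\qquad\text{if }|w-z|\le d(z)/10 .
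\end{equation}
Also, every point of $K$ is joined to $S$ by a path in $K$. Indeed, by \eqref{eq:ps} it is an eigenvalue of some $A+E$ with $\|E\|\le\eps$, and we can follow an eigenvalue of $A+\tau E$ as $\tau$ decreases from $1$ to $0$.

\emph{Step 2: counting scales.}
Define sets $S_j$ for $j\in\Z$ as follows. Let $S_j=S$ for all very negative $j$, and let $S_j$ be a maximal subset of $S_{j-1}$ with mutual distances at least $2^j$. Each point of $S$ is at distance less than $2^{j+1}$ from $S_j$. Call a pair $(p,j)$ with $p\in S_j$ \emph{crowded} if some $x\in S$ satisfies
\[
2^{j-4}\le|x-p|\le2^{j+4}.
\]

There are $O(n)$ crowded pairs. To see this, take $x'\in S_{j-6}$ with $|x-x'|<2^{j-5}$. Then $0<|x'-p|<2^{j+5}$, so $p$ and $x'$ are not both in $S_{j+5}$. One of them, say $y$, lies in $S_i\setminus S_{i+1}$ for some $i$ with $j-6\le i\le j+4$. Charge $(p,j)$ to $y$. The point $y$ determines $i$, which leaves eleven values of $j$. For each of these, only $O(1)$ points $p\in S_j$ lie within $2^{j+5}$ of $y$.

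For $z\in K\setminus S$, choose $j$ with $2^j\le d(z)<2^{j+1}$, and then $p\in S_j$ with $2^j\le|z-p|<2^{j+2}$. We say that $z$ \emph{belongs} to $(p,j)$.

\emph{Step 3: crowded pairs.}
Among the points belonging to a given pair $(p,j)$, take a maximal subset with mutual distances at least $2^j/10$. It has $O(1)$ elements $z$. The closed discs about them of radii $d(z)/10$ cover all points belonging to $(p,j)$. These discs lie in $K'$ by \eqref{eq:whitney} and \eqref{eq:levels}.

\emph{Step 4: the other pairs.}
For fixed $p$, the $j$ with $p\in S_j$ form a half-line or all of $\Z$. Those for which $(p,j)$ is not crowded fall into maximal runs $j_1\le j\le j_2$, where $j_1=-\infty$ and $j_2=\infty$ are allowed. By Step 2 there are $O(n)$ runs in all. We cover the points belonging to one run by ten discs.

No $x\in S\setminus\{p\}$ satisfies $2^{j_1-4}\le|x-p|\le2^{j_2+4}$. Hence
\begin{equation}\label{eq:neck}
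d(z)\ge|z-p|/2\qquad\text{if }2^{j_1-1}\le|z-p|\le2^{j_2+3}.
\end{equation}
Let $\mathcal R$ be the set of positive $\rho\in[2^{j_1},2^{j_2+2}]$ for which the circle $|z-p|=\rho$ meets $K$. Every point belonging to the run lies on such a circle. Since each point of $K$ is joined to $S$ within $K$, every $\rho\in\mathcal R$ is joined within $\mathcal R$ to one end of this range of radii. So $\mathcal R$ is a union of at most two bounded intervals.

Let $\rho\in\mathcal R$. Any $z$ with $\rho/2\le|z-p|\le2\rho$ is joined to a point of $K$ by a path of length at most $(\pi+1)\rho$ within that annulus. On this path $d\ge\rho/4$, by \eqref{eq:neck}. At most $166$ applications of \eqref{eq:whitney} give
\[
\kappa(z)\ge2^{-1/2}-1660\sqrt a\ge2^{-1/2}-\eta/6 .
\]
So, if one of the intervals of $\mathcal R$ has endpoints $\rho_1\le\rho_2$, the closed set $K'$ contains $\{\rho_1/2\le|z-p|\le2\rho_2\}$.

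This set contains the five closed discs that have as diameters the segments $p+[\rho_1/2,2\rho_2]e^{2\pi\ri k/5}$, $k=0,\ldots,4$. These discs cover $\{\rho_1\le|z-p|\le\rho_2\}$. Indeed, for $\rho_1\le\rho\le\rho_2$ and $|\vartheta|\le\pi/5$ we have $\cos\vartheta\ge4/5$, so
\[
\rho^2+\rho_1\rho_2\le(\rho_1+\rho_2)\rho\le(\rho_1/2+2\rho_2)\rho\cos\vartheta ,
\]
which says that $p+\rho e^{\ri\vartheta}$ lies in the disc with $k=0$.

Finally, each point of $K\cap S$ is interior to $K'$ and gets one more disc. We have used $O(n)=O(M/\eta^2)$ discs, all contained in $K'$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[\bf Proof of Theorem~\ref{thm:alg}]
Apply Proposition~\ref{prop:tables} with $t=\eps$ and a sufficiently large $\lambda=(\eta^{-1}\log(rM/\eps))^{O(1)}$. The resulting table answers two kinds of query, each at cost $\lambda^{O(1)}$.

First, it gives $\mu(Q)$ to within $O(M\lambda^22^{-\lambda})$, for any dyadic square $Q$ of side $2^{-O(\lambda)}$. If $Q$ lies in a square of the table, use \eqref{eq:green} and \eqref{eq:psi} and integrate the stored polynomial along $\partial Q$. Otherwise $Q$ is a union of squares of the table. The masses of all such $Q$ are summed once, in advance, up the quadtree.

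Second, it gives $\kappa(z)$ to within $\eta/30$ at the centre $z$ of such a square. Let $k:=\lceil100\eta^{-1}\log M\rceil$. From $\kappa^{2k}\le\tr P^k\le M\kappa^{2k}$ and $\kappa\le 1$ we get
\[
\kappa\le(\tr P^k)^{1/(2k)}\le\kappa+\eta/100 .
\]
By \eqref{eq:psi} and Cauchy's estimate, the coefficient of $v^{k-1}$ in the stored polynomial gives $\tr P^k$ to within $16^k2^{-\lambda}$. We take $\lambda$ so large that this is at most $(\eta/100)^{2k}$. The $2k$th root, taken after replacing a negative value by zero, then has error at most $\eta/100$.

\emph{Part (a).}
Put $a:=(\eta/200)^2$. Start from the sixteen unit squares that tile $[-2,2]^2\supset\Spec_\eps A$. For a square $Q$, let $9Q\subset\Omega$ be the concentric square with nine times the side. It is a union of $81$ dyadic squares, so we can compute $\mu(9Q)$ to within $a/4$. Quarter $Q$ if the result exceeds $3a/4$, and repeat on the pieces.

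A quartered square has $\mu(9Q)>a/2$. So there are $O(M/a)$ such squares of each size. By the bound on the density of $\mu$, their sides are at least a constant times $\eta\eps/\sqrt M$. The final partition therefore has $O(M\eta^{-2}\log\frac M{\eta\eps})$ squares.

Each final square $Q$ has $\mu(9Q)\le a$, and $9Q\supset D(c,5\ell/\sqrt2)$. By \eqref{eq:osc}, $\kappa$ varies on $Q$ by at most $\eta/20$. Let $\Gamma$ be the union of the final squares at whose centre the computed value of $\kappa$ is at least $2^{-1/2}-\eta/12$. Note that $\frac1{20}+\frac1{30}=\frac1{12}$. So every square that meets $\Spec_\eps A$ is kept, and $\kappa\ge2^{-1/2}-\eta/6$ on every square that is kept. Now \eqref{eq:levels} gives \eqref{eq:sharp}.

\emph{Part (b).}
Let $\nu$ be the number of squares in $\Gamma$. Two of them meet only if a corner of one lies in the other. So the components of $\Gamma$ are found by locating all corners in the quadtree, at cost $\nu\lambda^{O(1)}$.

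Let $\Gamma_0$ be a component. Its boundary has length at most $4\nu$, and $s\ge\eps$ on it because $\Spec_\eps A\subset\Gamma$. Now define $g$ and $\mu$ with the smaller parameter $t:=(\eps^3/(4\nu M))^{1/2}$. On $\partial\Gamma_0$, by \eqref{eq:dg},
\[
|\partial g-\tr\Delta^{-1}|=t^2\big|\tr\big[(\Delta^*\Delta+t^2)^{-1}\Delta^{-1}\big]\big|\le\frac{Mt^2}{\eps^3}=\frac1{4\nu}.
\]
By \eqref{eq:green} and the residue theorem, $\mu(\Gamma_0)$ is within $1/(2\pi)$ of the number of eigenvalues in $\Gamma_0$. A second application of Proposition~\ref{prop:tables}, with this $t$, gives the mass of each square of $\Gamma$ to within $1/(4\nu)$. Summing over $\Gamma_0$ and rounding to the nearest integer gives the count.

The two tables and all the queries are within the stated cost.
\end{proof}

\section{Examples}\label{sec:ex}

The following two subsections prove Corollary~\ref{cor:ex}.

\subsection{Band matrices}

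Let $A$ have band-width $w<M$ and $\|A\|\le1$, and let $A_J$ be the principal submatrix indexed by $J$. The difference $A_J-(A_{J'}\oplus A_{J''})$ has at most $2w$ non-zero columns. Take these as the columns of $X_J$, take the corresponding coordinate vectors as the columns of $Y_J$, and pad with zeros. Then $A$ is $2w$-split, and Theorem~\ref{thm:alg} applies.

For comparison with \cite{CL}, consider the discrete Laplacian $L_M$. Its eigenvalues $2\cos(j\pi/(M+1))$ are at least $4(M+1)^{-2}$ apart. With scalar blocks, the $\tau$-method sets contain all of $[-2,2]$ for every $n<M$ \cite[\S5.1.2]{CL}. Our algorithm, after scaling and with $\eps$ of order $M^{-2}$, separates all $M$ eigenvalues in $M(\log M)^{O(1)}$ bit operations, without using the symmetry of the matrix.

\subsection{General Toeplitz matrices}

Let $A=[a_{j-k}]_{j,k=0}^{M-1}$ with $\|A\|\le1$. No decay of the coefficients is assumed. We use the known passage to a Cauchy-like matrix \cite{CGSXZ,MRT}, and give the short argument.

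Put $\xi:=e^{2\pi\ri/M}$, $\mathcal F:=M^{-1/2}[\xi^{jk}]$ and $B:=\mathcal FA\mathcal F^*$. If $Z$ is the cyclic shift, then $\mathcal FZ\mathcal F^*=\operatorname{diag}(\xi^j)$. The matrix $ZA-AZ$ has norm at most $2$, and vanishes outside its first row and last column. Hence
\[
B_{jk}=\frac{x_jy_k+x_j'y_k'}{\xi^j-\xi^k}\quad(j\ne k),\qquad B_{jj}=\sum_{|i|<M}\Big(1-\frac{|i|}M\Big)a_i\xi^{ij},
\]
with vectors $x,y,x',y'$ of norm at most $2$. These vectors and the diagonal are computed to $b$ bits by fast Fourier transforms, at cost $M(b+\log M)^{O(1)}$.

Identify each index $j$ with $\xi^j$, and consider the block of $B$ with rows in $J'$ and columns in $J''$. Bisect $J'$ repeatedly until each piece has diameter at most half its distance from $J''$. Only $O(1)$ pieces are bisected at each level, so there are $O(\log M)$ pieces. Let $c$ be a point of a piece, and let $\rho:=\dist(c,J'')\ge4/M$. For $j$ in that piece and $k\in J''$,
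\[
\frac1{\xi^j-\xi^k}=-\sum_{i\ge0}\Big(\frac{\xi^j-c}{\rho}\Big)^i\,\frac{\rho^i}{(\xi^k-c)^{i+1}} .
\]
The first factor has modulus at most $2^{-i}$, and the second at most $M/4$. Keep $O(\log(M/\delta))$ terms, and treat the block with $J'$ and $J''$ interchanged in the same way. This gives an explicit $r$-split matrix $B'$ with
\[
\|B'-B\|\le\delta,\qquad r=O(\log M\,\log(M/\delta)).
\]

Take $\delta:=\eta\eps/6$. Apply Theorem~\ref{thm:alg} to $B'/2$ with parameters $(\eps+\delta)/2$ and $\eta/2$, and multiply the resulting set by $2$. This gives $\Gamma$ with
\[
\Spec_\eps A\subset\Spec_{\eps+\delta}B'\subset\Gamma\subset\Spec_{(1+\eta/2)(\eps+\delta)+\delta}A\subset\Spec_{(1+\eta)\eps}A .
\]
Along the segment from $B$ to $B'$ all eigenvalues stay in $\Spec_\delta A\subset\Gamma$. So $A$ and $B'$ have the same number of eigenvalues in each component of $\Gamma$. This completes the proof of Corollary~\ref{cor:ex}.

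\section{Conclusion and further questions}

Up to a constant factor in its level, every pseudospectrum of an $M\times M$ matrix is a union of $O(M)$ discs. For band and Toeplitz matrices an equally sharp enclosure, with eigenvalue counts, can be computed deterministically in nearly linear time. Both facts come from the measure $\mu$. Its total mass is $M$, and the regularised resolvent can only change appreciably where there is mass.

We leave three questions open.
\begin{enumerate}
\item What is the best power of $\eta$ in Theorem~\ref{thm:discs}?
\item Can the algorithm be made to work with $O(\log(M/\eps))$ bits of precision and small constants, so that it competes with grid methods in practice?
\item Can the factor $r^\omega$ be reduced? For discretisations on a square grid, where $w$ is of order $\sqrt M$, our bound is $M^{1+\omega/2}$ up to logarithmic factors.
\end{enumerate}

\end{document}
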